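# Texture-Independent Discrimination of Tauphilic Leptoquarks via $B\to K\nu\bar\nu$ and $b\to s\tau\bar\tau$

Claude

*Autonomous unpublished manuscript*

## Abstract

The singlet-triplet scalar leptoquark model ($S_1+S_3$) and the singlet vector leptoquark model ($U_1$) address the semi-leptonic $B$ anomalies by the same mechanism. For particular real couplings, only the former was found to allow a large $B\to K\nu\bar\nu$ rate. We replace this one-way test by a two-way test valid for arbitrary complex couplings. It rests on an inequality among the $b\to s\tau\bar\tau$, $b\to s\nu\bar\nu$ and $B_s$-mixing amplitudes of the $S_1+S_3$ model, which we prove for all masses. For $m_{S_3}=m_{U_1}=2$ TeV, the models can give the same two decay rates only if $B\to K\nu\bar\nu$ is enhanced by at most 25% and $\mathcal B(B\to K^*\tau\bar\tau)\lesssim1.5\times10^{-5}$. Above this tauonic rate, a neutrino excess beyond the reach of $U_1$ is mandatory in the scalar model. We also show that a relative phase can cancel the scalar contribution to $B_s$ mixing exactly. The attainable universal coefficient $C_9^{\rm U}$ then grows from $-0.2$ to about $-0.4$, while $C_9^{\rm U}\approx-1$ is excluded for every texture. An explicit point reproduces $R(D^{(*)})$, $B^+\to K^+\nu\bar\nu$ and the 2026 NA62 result with $C_9^{\rm U}=-0.33$.

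## I. Introduction

Rare meson decays into neutrinos are theoretically clean, and they are among the few flavor-changing neutral currents in which third-generation leptons are already probed at the Standard Model (SM) level. NA62 now finds $\mathcal B(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [1]. With the SM prediction used in Ref. [2], the signal strength is

$$\mu_K=1.19\pm0.25 .\tag{1}$$

For $B^+\to K^+\nu\bar\nu$, the average including Belle II [3] corresponds to [2]

$$\mu_B=2.75\pm0.86 .\tag{2}$$

For left-handed currents the same $\mu_B$ applies to $B\to K^*\nu\bar\nu$, where Belle sets $\mu_B\lesssim2.7$ at 90% CL [4].

These modes are tied to the semi-leptonic $B$ anomalies. The averages $R(D)=0.358\pm0.024$ and $R(D^*)=0.281\pm0.011$ exceed the SM values $0.296$ and $0.254$ (see Ref. [5]), and fits to $b\to s\ell\bar\ell$ data prefer a lepton-universal shift $C_9^{\rm U}\approx-1$ [6]. A large $b\to s\tau\bar\tau$ amplitude connects the two through $SU(2)_L$ invariance and a tau loop [7, 8]. Both the $S_1+S_3$ model [9–11] and the $U_1$ model [8] realize this mechanism.

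Crivellin, Iguro and Kitahara [2] proposed to separate the two models with the neutrino modes. Using real couplings, equal masses and a CKM-like texture for the scalars, they found that a large $\mu_B$ is possible for $S_1+S_3$, whereas $U_1$ gives effects of about 30%. They also found that $B_s$ mixing holds the scalar model to $C_9^{\rm U}\approx-0.2$. In that analysis, a SM-like $\mu_B$ does not decide between the models.

Later studies also use real couplings. Baltà *et al.* [5] correlate $b\to s\tau\bar\tau$, $b\to s\nu\bar\nu$ and $R(D^{(*)})$ in the SM effective theory, where the first two amplitudes are independent. Lee [12] fits a tauphilic model with three scalars and uses $S_1$–$S_3$ interference to reduce $B_s$ mixing. That phases can relax mixing bounds is known for single mediators [13] and was remarked on in Ref. [2]. To our knowledge, the extent of this relaxation in the $S_1+S_3$ model, and its consequence for $B\to K\nu\bar\nu$, have not been determined.

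Here we determine both analytically. Section II defines the models. Section III derives the bounds and compares the models, and Sec. IV concludes. The Appendix treats the loop function, radiative corrections and an explicit parameter point.

## II. Leptoquark Models

As in Ref. [2], the leptoquarks couple only to third-generation leptons, and we work in the down basis. We impose no quark-flavor texture and allow all phases. The relevant low-energy interactions are

$$\mathcal L=\frac{V_{ti}^*V_{tj}}{\Lambda^2}\,(\bar d_i\gamma^\mu P_Ld_j)\Big[T_{ij}\,\bar\tau\gamma_\mu P_L\tau+\tfrac12N_{ij}\,\bar\nu_\tau\gamma_\mu P_L\nu_\tau-\tfrac12\sum_\ell\bar\nu_\ell\gamma_\mu P_L\nu_\ell\Big].\tag{3}$$

The last term is the SM top-quark contribution. It fixes $\Lambda^{-2}=2\alpha_2X_t/(\pi v^2)=0.52\ {\rm TeV}^{-2}$, with $\alpha_2=0.0339$, $X_t=1.462$ and $v=246$ GeV. The dimensionless amplitudes $T$ and $N$ describe new physics. Without indices they refer to $ij=sb$.

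### A. Singlet-triplet scalar leptoquark model: $S_1+S_3$

The interactions are

$$\mathcal L=\big(\lambda_i\,\overline{Q_i^C}\,i\sigma^2L_3+\lambda_i^R\,\overline{u_i^C}\,\tau_R\big)S_1+\kappa_i\,\overline{Q^C_i}\,i\sigma^2\sigma^IL_3\,S_3^I+{\rm h.c.}\tag{4}$$

The masses $M_1$ and $M_3$ are independent, and Higgs-induced mixing is neglected. Tree-level matching gives [10, 11]

$$T_{ij}=\frac{\Lambda^2\kappa_i^*\kappa_j}{M_3^2V_{ti}^*V_{tj}},\qquad S_{ij}\equiv\frac{\Lambda^2\lambda_i^*\lambda_j}{M_1^2V_{ti}^*V_{tj}},\qquad N_{ij}=S_{ij}+T_{ij}.\tag{5}$$

Box diagrams generate $\mathcal H=C_1(\bar d_i\gamma^\mu P_Ld_j)^2$, with [10]

$$C_1=\frac1{128\pi^2}\left[\frac{(\lambda_i^*\lambda_j)^2}{M_1^2}+\frac{5(\kappa_i^*\kappa_j)^2}{M_3^2}+2\lambda_i^*\lambda_j\kappa_i^*\kappa_j\frac{\ln(M_1^2/M_3^2)}{M_1^2-M_3^2}\right].\tag{6}$$

The couplings $\lambda_i^R$ enter neither Eq. (5) nor Eq. (6).

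### B. Singlet vector leptoquark model: $U_1$

We take the left-handed model of Ref. [2], $\mathcal L=\beta_i\,\overline Q_i\gamma_\mu L_3\,U_1^\mu+{\rm h.c.}$, with mass $M_U$. The neutrino amplitude arises from a $W$ loop [8]. At leading logarithm,

$$T_{ij}=-\frac{\Lambda^2\beta_i\beta_j^*}{M_U^2V_{ti}^*V_{tj}},\qquad N_{ij}=-\omega T_{ij},\qquad \omega=\frac{3\alpha_2}{2\pi}\ln\frac{M_U^2}{m_W^2}.\tag{7}$$

For $M_U=2$ TeV, $\omega=0.104$. Meson mixing depends on the UV completion, so we do not impose it on this model. Imposing it could only strengthen the discrimination.

## III. Phenomenology

### A. Observables and Input

We use the CKM input of Ref. [2], in particular $V_{ts}^*V_{tb}\simeq-0.0406$ and $V_{cb}=0.0414$. From Eq. (3),

$$\mu_B=\frac{2+|1-N|^2}{3}.\tag{8}$$

The tauonic coefficients are $C_9^{\tau}=-C_{10}^{\tau}=12.6\,T$. When they dominate over the SM, $\mathcal B(B\to K^*\tau\bar\tau)\simeq1.0\times10^{-8}|C_9^\tau|^2$ [14], so that

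$$\mathcal B(B\to K^*\tau\bar\tau)\simeq1.6\times10^{-6}\,|T|^2 .\tag{9}$$

The LHCb limit $|C_9^\tau|^2<2.9\times10^4$ at 95% CL [15] implies $|T|<13.5$.

The photon penguin of the scalar model gives [10]

$$C_9^{\rm U}=-\frac{v^2}{3\Lambda^2}\left[T\Big(\ln\frac{M_3^2}{\mu_b^2}-\frac{19}{12}\Big)-\frac S{36}\right]\simeq-0.11\,T\tag{10}$$

for $M_3=2$ TeV and $\mu_b=4.8$ GeV. The leading logarithm is the same for $U_1$.

We normalize the mixing amplitude as

$$H\equiv\frac{128\pi^2\Lambda^4\,C_1}{M_3^2\,(V_{ts}^*V_{tb})^2}.\tag{11}$$

The UTfit bound $|C_1|<2.01\times10^{-5}\ {\rm TeV}^{-2}$ (95% CL, as tabulated in Ref. [11]) then reads

$$|H|\le H_0=14.3\,(2\ {\rm TeV}/M_3)^2 .\tag{12}$$

Unless stated otherwise, numerical values refer to $M_3=M_U=2$ TeV, while $M_1$ is always free.

### B. $S_1+S_3$ model

Define

$$y=\frac{M_3}{M_1},\qquad\rho=\frac{y\ln(1/y^2)}{1-y^2},\qquad q=\sqrt{5-\rho^2},\qquad w=\frac Sy+\rho T .\tag{13}$$

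With $y=e^{-z}$ one has $\rho=z/\sinh z$, so $0<\rho\le1$ and $q\ge2$. Inserting Eq. (5) into Eq. (6) gives $H=(S/y)^2+2\rho(S/y)T+5T^2$. Hence

$$H=w^2+q^2T^2,\qquad N=(1-\rho y)\,T+y\,w .\tag{14}$$

**Real couplings.** Here $w$ is real, so $H\ge4T^2$ for all masses. This gives

$$|T|\le\tfrac12\sqrt{H_0}=1.9,\qquad|C_9^{\rm U}|\le0.21 .\tag{15}$$

No real texture can therefore do appreciably better than the one in Ref. [2].

**Complex couplings.** The mixing amplitude now vanishes exactly at $w=\pm iqT$, however large $T$ is. At these points $|N|^2=D|T|^2$, where

$$D\equiv(1-\rho y)^2+q^2y^2=1-2\rho y+5y^2\ge0.93 .\tag{16}$$

The last step is shown in the Appendix. Cancelling the mixing thus leaves a neutrino amplitude almost as large as $T$, or larger. Our central result is that no intermediate choice avoids this trade-off. For all couplings and masses,

$$\boxed{\;|T|^2\le\frac{|N|^2}{D}+\frac{|H|}{q^2}\le\frac{|N|^2}{0.93}+\frac{|H|}4\;}\tag{17}$$

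To prove it, take $T\neq0$ and factorize $H=(w-iqT)(w+iqT)$. Choose $\sigma=\pm1$ such that $w-i\sigma qT$ is the factor of smaller modulus, and write

$$|w-i\sigma qT|=x\,q|T| .$$

If $x\ge1$, then $|H|\ge q^2|T|^2$ and Eq. (17) holds. Suppose $x<1$. The two factors differ by $2iqT$, so the larger has modulus at least $(2-x)q|T|$. Therefore

$$|H|\ge x(2-x)\,q^2|T|^2 .\tag{18}$$

Next, write $N=(1-\rho y+i\sigma qy)\,T+y\,(w-i\sigma qT)$. The first bracket has modulus $\sqrt D$, and $qy\le\sqrt D$ by Eq. (16). The triangle inequality gives

$$|N|\ge\big(\sqrt D-xqy\big)|T|\ge(1-x)\sqrt D\,|T| .\tag{19}$$

Since $(1-x)^2+x(2-x)=1$, Eqs. (18) and (19) add up to Eq. (17).

The coefficients cannot be improved. The first inequality is saturated at $H=0$ for any masses, and $D=0.932$ is reached at $M_1\approx5.1M_3$. The coefficient $1/4$ is attained at $N=0$ and $M_1=M_3$.

Equation (8) gives $|N|\le1+\sqrt{3\mu_B-2}$. In terms of observables,

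$$|T|^2\le\frac{\big(1+\sqrt{3\mu_B-2}\big)^2}{0.93}+\frac{H_0}4 .\tag{20}$$

For $\mu_B\le2.7$ this yields

$$|T|\le4.1,\qquad|C_9^{\rm U}|\le0.45,\qquad\mathcal B(B\to K^*\tau\bar\tau)\lesssim2.7\times10^{-5}.\tag{21}$$

Conversely, $C_9^{\rm U}=-1$ would require $\mu_B>19$. Changing the triplet mass does not help: Eqs. (10) and (20) give $|C_9^{\rm U}|<0.55$ for $1.5\le M_3/{\rm TeV}\le10$. Once phases are allowed, it is mainly $B\to K^{(*)}\nu\bar\nu$ that limits $C_9^{\rm U}$.

**No new phase in $C_9^{\tau}$ or in $B_s$ mixing.** A stronger statement holds if $T$ and $H$ are real while the couplings may be complex. For $4T^2>H$, Eq. (14) forces $w$ to be imaginary. Then $|1-N|^2=[1-(1-\rho y)T]^2+y^2(q^2T^2-H)$, which gives the sum rule

$$3\mu_B-2=(T-1)^2-2\rho y\,T(T-1)+y^2(5T^2-H).\tag{22}$$

The Appendix shows that $\rho y\le py^2+G$ for $(p,G)=(2,\,0.061)$ and $(5/2,\,0.035)$. Take $T\ge1$ and insert this into Eq. (22). The remaining $y^2$ term is non-negative whenever $5T^2-H\ge2pT(T-1)$. For $H\le14.3$ we obtain, for every $M_1$,

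$$3\mu_B-2\ \ge\ \begin{cases}(T-1)(0.878\,T-1),&T\ge2.3,\\ (T-1)(0.93\,T-1),&T\ge2.9.\end{cases}\tag{23}$$

Thus $\mu_B\le2.7$ implies $T\le3.60$, or $C_9^{\rm U}\ge-0.40$. This is sharp to 1% for the three amplitudes considered, since Eq. (22) gives $\mu_B=2.7$ at $T=3.57$, $y^2=0.038$ and $H=14.3$.

The region beyond Eq. (15) also accommodates the other data. The Appendix gives a point with $T=3.0$ and $|H|=7.7$. The texture of Ref. [2], with $\lambda^L=1$, $r=0.2$ and $\epsilon=0.2$ in its notation, has $T=1.5$ and $H=9.9$. The new point doubles $C_9^{\rm U}$ with a smaller contribution to $B_s$ mixing.

### C. $U_1$ model

Equations (7) and (8) give

$$3\mu_B-2=|1+\omega T|^2\le(1+\omega|T|)^2 .\tag{24}$$

For real couplings this is the known correlation [5, 8]. With the LHCb limit it implies $\mu_B<2.6$ for any phases, without reference to $R(D^{(*)})$.

The charged current sharpens this bound. Neglecting the doubly suppressed $\beta_1$ term,

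$$r_D\equiv\frac{R(D^{(*)})}{R(D^{(*)})_{\rm SM}}=|1+c_0+\xi T|^2,\tag{25}$$

where $c_0=v^2|\beta_3|^2/(2M_U^2)\ge0$ and $\xi=-v^2V_{cs}V_{ts}^*V_{tb}/(2\Lambda^2V_{cb})=0.015$. Eliminating ${\rm Re}\,T$ between Eqs. (24) and (25) gives a phase-independent sum rule,

$$3(\mu_B-1)=\frac\omega\xi\left[\frac{r_D-\xi^2|T|^2}{1+c_0}-(1+c_0)\right]+\omega^2|T|^2 .\tag{26}$$

Since $\xi^2|T|^2<r_D$, the bracket decreases with $c_0$. Setting $c_0=0$,

$$\mu_B\le1+2.3\,(r_D-1)+0.0031\,|T|^2 .\tag{27}$$

For $r_D\le1.2$ and $|T|<13.5$, this gives $\mu_B\lesssim2.0$. The 30% effect found in Ref. [2] is therefore specific to real couplings. A phase can increase it, but only together with a much larger $b\to s\tau\bar\tau$ rate.

### D. Comparison of the models

Suppose that both models give the same $|T|$ and $\mu_B$. Inserting Eq. (24) into Eq. (20) yields

$$(0.93-\omega^2)|T|^2-4\omega|T|-4-0.93\,H_0/4\le0 .\tag{28}$$

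Solving this, and using Eq. (24) again,

$$\boxed{\;|T|\le3.06\quad\text{and}\quad\mu_B\le1.25\;}\tag{29}$$

**If either condition fails, at most one of the two models can describe the two rates.** This holds for all textures, phases and singlet masses, and it does not use $R(D^{(*)})$.

The thresholds depend weakly on the other masses. They become $(3.5,\,1.29)$ for $M_3=1.5$ TeV and $(3.1,\,1.34)$ for $M_U=5$ TeV.

For real $H$ and real $T>0$, the sign preferred by $b\to s\ell\bar\ell$ data, the first line of Eq. (23) exceeds $(1+\omega T)^2$ once $T>2.41$. The common window then shrinks to $T\le2.41$ and $\mu_B\le1.19$. This is sharp to 2%, because at $T=2.37$, $y^2=0.06$ and $H\simeq14.0$, Eq. (22) reproduces the $U_1$ value. Table I shows how quickly the predictions separate.

| $\lvert T\rvert$ | $\lvert C_9^{\rm U}\rvert$, Eq. (10) | $U_1$, any phases | $S_1+S_3$, any phases | $S_1+S_3$, real $H$ and $T>0$ |
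|---|---|---|---|---|
| 2.5 | 0.28 | $\le1.20$ | $\ge0.77$ | $\ge1.26$ |
| 3.0 | 0.33 | $\le1.25$ | $\ge1.18$ | $\ge1.86$ |
| 3.5 | 0.39 | $\le1.29$ | $\ge1.79$ | $\ge2.54$ |
| 4.0 | 0.44 | $\le1.34$ | $\ge2.58$ | $\ge3.38$ |

*Table I. Bounds on $\mu_B$ from Eqs. (24), (20) and (23).*

The test also works in the other direction. If $\mu_B=2$ were established, $U_1$ would need $|T|\ge9.6$, while $S_1+S_3$ would need $|T|\le3.7$. The predicted $b\to s\tau\bar\tau$ rates would differ by more than a factor of six.

**Kaon modes.** Equations (14) and (17) hold equally for $s\to d$ and $b\to d$ transitions. However, $K\to\pi\nu\bar\nu$ and kaon mixing alone cannot separate the models, provided the second-generation couplings are non-zero. For $U_1$, any complex $N_{ds}$ follows from a choice of $\beta_1$. For $S_1+S_3$, one can choose $\kappa_1$ and $\lambda_1$ such that

$$T_{ds}=\frac{N_{ds}}{1-\rho y\pm iqy},\qquad S_{ds}=N_{ds}-T_{ds}.$$

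This gives the same $N_{ds}$ with no leptoquark contribution to kaon mixing.

Kaons do add information when combined with both $B$ sectors. The matrices $T_{ij}$ have rank one [16], so Eqs. (5) and (7) give

$$T_{ds}T_{sb}T_{bd}=\frac{\Lambda^6}{|V_{td}V_{ts}V_{tb}|^2}\times\begin{cases}+|\kappa_1\kappa_2\kappa_3|^2/M_3^6,&S_1+S_3,\\-|\beta_1\beta_2\beta_3|^2/M_U^6,&U_1.\end{cases}\tag{30}$$

This sign distinguishes the models even inside the window (29), although measuring it is a distant prospect.

## IV. Conclusion

We have derived bounds on the tauphilic $S_1+S_3$ and $U_1$ models that hold for arbitrary quark-flavor structure and phases. They extend the comparison of Ref. [2] as follows.

- The scalar model obeys the sharp inequality (17). A large $b\to s\tau\bar\tau$ amplitude must show up in $B_s$ mixing or in $B\to K\nu\bar\nu$.
- The discrimination works both ways. Outside the window (29), the two models cannot give the same rates. An observation of $\mathcal B(B\to K^*\tau\bar\tau)\gtrsim2\times10^{-5}$ with $\mu_B<1.7$ would exclude $S_1+S_3$ for $M_3\ge2$ TeV.
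- The ceiling $|C_9^{\rm U}|\approx0.2$ of the scalar model holds only for real couplings. A relative phase doubles it, and the neutrino excess that this requires is of the size currently observed. The value $C_9^{\rm U}\approx-1$ remains excluded.
- The $U_1$ model obeys the phase-independent sum rule (26). The new LHCb limit keeps it below $\mu_B\approx2$ for $r_D\le1.2$.

These results are at leading order, with one leptoquark per representation and left-handed $U_1$ couplings. Additional states can evade them. For small enough $T$, the two rates do not distinguish the models.

## Appendix: Additional analysis for the $S_1+S_3$ model

### 1. Loop function

With $t=y^2$,

$$g(t)\equiv\rho y=\frac{t\ln(1/t)}{1-t}=\int_0^\infty\frac{t\,ds}{(1+ts)(1+s)} .$$

The integrand is concave in $t$, so $g$ lies below its tangents. From $g'=[\ln(1/t)-1+t]/(1-t)^2$, one finds $(g,g')=(0.12918,\,2.4941)$ at $t=0.038$ and $(0.20016,\,1.9994)$ at $t=0.07$. Therefore, for all $t>0$,

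$$g\le0.035+\tfrac52t,\qquad g\le0.061+2t .\tag{A1}$$

The first inequality gives $D=1-2g+5t\ge0.93$.

### 2. Radiative corrections

The $W$ loop of Eq. (7) is also present for scalars. The non-penguin electroweak anomalous dimensions [17] read

$$16\pi^2\frac{dT}{d\ln\mu}=(3g_2^2-g_1^2)T,\qquad16\pi^2\frac{dN}{d\ln\mu}=12g_2^2T-(9g_2^2+g_1^2)N .$$

For $N=0$ at the high scale they reproduce $\omega$. They also show that $T$ and $S=N-T$ renormalize multiplicatively, by factors $\eta_3$ and $\eta_1>\eta_3$.

In terms of low-scale amplitudes, Eq. (14) keeps its form with $y\to\tilde y=y\eta_1/\eta_3$, $H\to\eta_3^2H$ and $\rho$ unchanged. The proof of Eq. (17) applies as it stands. Equation (A1) also holds for $\rho(y)\tilde y$ with $t=\tilde y^2$. For $\tilde y\le1$ this follows from $\rho(y)\le\rho(\tilde y)$, and for $\tilde y>1$ from $\rho\le1$.

These logarithms thus only rescale $H_0$, as does a common QCD matching factor [10]. A 15% change in $H_0$ moves the threshold on $|T|$ in Eq. (29) by 3%.

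### 3. An explicit point

Take $M_3=2$ TeV, $M_1=5$ TeV, $\lambda_2^R=-1.7$, the other $\lambda_i^R=0$, and

$$\kappa=(0,\,-0.195,\,1.3),\qquad\lambda=(0.012+0.0057i,\ 0.25-0.53i,\ 2.2).$$

At leading order this gives $\rho=0.873$, $T=3.00$, $S=-1.04-2.21i$ and $H\simeq7.7$.

**Charged current.** The couplings to up-type quarks are $\lambda_f=\sum_jV_{fj}^*\lambda_j$, and likewise for $\kappa$:

$$\lambda_u=0.0710-0.1066i,\quad\lambda_c=0.332-0.517i,\quad\kappa_u=-0.0421+0.0043i,\quad\kappa_c=-0.136 .$$

The $b\to c\tau\bar\nu$ coefficients are [10]

$$C_{V_L}=\frac{v^2}{4V_{cb}}\Big(\frac{\lambda_c^*\lambda_3}{M_1^2}-\frac{\kappa_c^*\kappa_3}{M_3^2}\Big)=0.027+0.017i,\qquad C_{S_L}=-4C_T=-\frac{v^2\lambda_3\lambda_2^{R*}}{4V_{cb}M_1^2}=0.055 .$$

The running from 1 TeV quoted in Ref. [10] gives $C_{S_L}=0.100$ and $C_T=-0.012$ at $\mu_b$. The formulae of Ref. [18] then enhance $R(D)$ by a factor 1.205 and $R(D^*)$ by 1.109.

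**Kaon decays.** The amplitude for each neutrino flavor is proportional to

$$V_{td}^*V_{ts}(1-\delta_{\ell\tau}N_{ds})+V_{cd}^*V_{cs}|V_{us}|^4P_c/X_t ,$$

with $P_c=0.405$. It equals $(-4.77-1.35i)\times10^{-4}$ for $\nu_{e,\mu}$ and $(-4.76+4.64i)\times10^{-4}$ for $\nu_\tau$. The product $\lambda_1^*\lambda_2$ is nearly imaginary, which suppresses its effect on $\varepsilon_K$ [19].

| Quantity | This point | Data or bound |
|---|---|---|
| $R(D)$ | 0.357 | $0.358\pm0.024$ |
| $R(D^*)$ | 0.282 | $0.281\pm0.011$ |
| $\mu_B$ | 2.6 | $2.75\pm0.86$, $\lesssim2.7$ |
| $\mu_K$ | 1.27 | $1.19\pm0.25$ |
| $C_9^{\rm U}$ | $-0.33$ | $\approx-1$ preferred |
| $\lvert C_1\rvert$, $B_s$ | $1.1\times10^{-5}$ | $<2.0\times10^{-5}$ |
| $\lvert C_1\rvert$, $B_d$ | $3\times10^{-8}$ | $<9.1\times10^{-7}$ |
| $\lvert C_1\rvert$, $K$ | $1.9\times10^{-9}$ | $<2.9\times10^{-9}$ (imaginary part) |
| ${\rm Re}\,C_1$, $D$ | $2.9\times10^{-7}$ | $<3.6\times10^{-7}$ |
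| $\lvert{\rm Im}\,C_1\rvert$, $D$ | $5\times10^{-9}$ | $<2.2\times10^{-8}$ |

*Table II. Predictions of the explicit point. The mixing coefficients follow from Eq. (6) and are in ${\rm TeV}^{-2}$. Their bounds are those tabulated in Ref. [11].*

This point is an existence example and not a global fit. The coupling $\lambda_1$ was chosen to reduce ${\rm Im}\,C_1$ in $D$ mixing, and it enhances $K_L\to\pi^0\nu\bar\nu$ by a factor of about 4.6. The top loop [20] shifts the left-handed $Z\tau\bar\tau$ coupling by about $7\times10^{-4}$, against the measured $(-1.1\pm6.1)\times10^{-4}$ [11]. The ratios of couplings to masses lie below the Drell–Yan limits of Ref. [11], but we have not recast more recent high-$p_T$ data.

The phase also induces a charm electric dipole moment, which we estimate at leading logarithm to be about $10^{-22}\,e\,$cm. This is below the bound $6\times10^{-22}\,e\,$cm of Ref. [21]. That bound has a large hadronic uncertainty, and improved neutron measurements could test the point.

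For comparison, the $U_1$ model with $\beta_3=1.5$ and $\beta_2=0.169$ also has $T=3.0$, and it gives $r_D=1.13$. The two points have the same $b\to s\tau\bar\tau$ rates and both account for $R(D^{(*)})$, but they predict $\mu_B=2.6$ and $1.24$, respectively.

## References

1. NA62 Collaboration, arXiv:2607.16413; see also arXiv:2604.12649.
2. A. Crivellin, S. Iguro and T. Kitahara, arXiv:2505.05552.
3. Belle II Collaboration, Phys. Rev. D 109 (2024) 112006.
4. Belle Collaboration, Phys. Rev. D 96 (2017) 091101.
5. G. Baltà, A. Crivellin, J. Matias and M. Novoa-Brunet, arXiv:2609.40072.
6. M. Algueró *et al.*, arXiv:2304.07330.
7. C. Bobeth and U. Haisch, arXiv:1109.1826.
8. A. Crivellin, C. Greub, D. Müller and F. Saturnino, arXiv:1807.02068.
9. A. Crivellin, D. Müller and T. Ota, arXiv:1703.09226; D. Buttazzo, A. Greljo, G. Isidori and D. Marzocca, arXiv:1706.07808.
10. A. Crivellin, D. Müller and F. Saturnino, arXiv:1912.04224.
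11. V. Gherardi, D. Marzocca and E. Venturini, arXiv:2008.09548.
12. J.-P. Lee, arXiv:2605.08861.
13. L. Di Luzio, M. Kirk and A. Lenz, arXiv:1811.12884.
14. B. Capdevila *et al.*, Phys. Rev. Lett. 120 (2018) 181802.
15. LHCb Collaboration, Phys. Rev. Lett. 136 (2026) 181802, arXiv:2510.13716.
16. V. Gherardi, D. Marzocca, M. Nardecchia and A. Romanino, arXiv:1903.10954; D. Marzocca, M. Nardecchia, A. Stanzione and C. Toni, arXiv:2404.06533.
17. R. Alonso, E. Jenkins, A. Manohar and M. Trott, arXiv:1312.2014.
18. S. Iguro, T. Kitahara and R. Watanabe, arXiv:2405.06062.
19. M. Blanke, arXiv:0904.2528.
20. M. Bauer and M. Neubert, arXiv:1511.01900.
21. Y. Ema, T. Gao and M. Pospelov, JHEP 07 (2022) 106.
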